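\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\s}{\mathrm s}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}

\title[Wild ramification and the rational volume]{Wild ramification, closed points\\ and the rational volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

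\begin{document}

\begin{abstract}
Let $K$ be a complete discretely valued field with algebraically closed residue field of characteristic $p>0$. Wild ramification breaks the trace formula relating the rational volume of a smooth, proper $K$-variety $X$ to its monodromy. Assuming that $X$ has a log regular model, we determine what each side of that formula computes, with no tameness hypothesis. The trace of the tame monodromy operator measures the closed points of $p$-power degree. The rational volume is a trace on logarithmic Hodge cohomology. In mixed characteristic, the rational volumes of the symmetric powers of a projective $X$ form a rational zeta function, given by a determinant on the same cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $k$ of characteristic $p>0$. Let $\ell\neq p$ be a prime, let $K^t$ be a tame closure of $K$, and let $\varphi$ be a topological generator of $\mathrm{Gal}(K^t/K)$. For $d$ prime to $p$, put $K(d)=K(\pi^{1/d})$. We write $m'$ for the prime-to-$p$ part of a positive integer $m$. Traces and determinants on cohomology are alternating ones.

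The \emph{rational volume} $\s(X)$ of a smooth, proper $K$-variety $X$ is $\chi(\cU_s)$, where $\cU$ is any weak N\'eron model of $X$. It is well defined by the work of Loeser--Sebag \cite{LS}. Following Denef--Loeser \cite{DL} and Nicaise--Sebag \cite{NS}, Nicaise \cite{N1} proved that in residue characteristic zero
\begin{equation}\label{naive}
\s(X)=\Tr\left(\varphi\mid H^*(X_{K^t},\Q_\ell)\right).
\end{equation}
He asked whether this persists for $p>0$ when $X$ has a $K^t$-point and is cohomologically tame, that is, when wild inertia acts trivially on its cohomology. Positive answers were given for curves \cite{N1}, for abelian varieties \cite{HN}, and by Smeets \cite{Sm} for varieties with logarithmic good reduction.

Without tameness, (\ref{naive}) already fails for elliptic curves (Example \ref{ex}). This leaves two questions. Which points does the right-hand side count? And which cohomology computes the left-hand side? Nicaise showed that $\s(X)$ is not determined by the motive of $X$ with rational coefficients \cite[\S 7]{N1}, so an answer to the second question has to use integral information. In a similar spirit, Halle and Nicaise ask for a cohomological interpretation of the characteristic polynomial of a wildly ramified curve, among the open problems of \cite{HN}. We answer these questions for all varieties with a log regular model.

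The closed points of $X_{K^t}$ fixed by $\varphi$ correspond to the closed points of $X$ whose degree is a power of $p$. One should therefore count all of these. Their residue fields vary in continuous families, which we parametrize by Eisenstein polynomials.

\begin{defi}\label{defeis}
For $m\geq1$, let $\mathcal P_m$ be the set of polynomials $f=T^m-\pi g$, where $g\in R[T]$ has degree less than $m$ and $g(0)\equiv1 \bmod \pi$. Put $K_f=K[T]/(f)$ and
$$X\langle m\rangle=\{(f,x)\mid f\in\mathcal P_m,\ x\in X(K_f)\}.$$
\end{defi}

Every extension of $K$ of degree $m$ is some $K_f$. The set $X\langle m\rangle$ is the set of $K$-points of a smooth, quasi-compact rigid space, and so it has a rational volume (\S\ref{seceis}). When $K$ has characteristic zero and $X$ is projective, we also give a direct meaning to the rational volume of the set $X_{(m)}$ of closed points of degree $m$ (\S\ref{secsym}). No model enters these definitions.

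Now let $X$ have pure dimension $n$. Let $\cX$ be an \emph{sncd model} of $X$: a proper, flat, regular model whose special fibre $\cX_s=\sum N_iE_i$ has strict normal crossings. Let $\Omega=\Omega^1_{\cX^\dagger/R^\dagger}$ be its sheaf of relative logarithmic differentials. For $\lambda\in\Q$, put
$$I^\lambda=\cO_\cX\Bigl(-\sum\lceil\lambda N_i\rceil E_i\Bigr),\qquad \mathrm{gr}^\lambda=I^\lambda/I^{\lambda+\varepsilon}\quad(0<\varepsilon\ll1).$$
The complexes $R\Gamma(\cX,L\Lambda^a\Omega\otimes I^\lambda)$ are integral structures on the Hodge cohomology of $X$. We use their graded pieces, which are periodic in $\lambda$ because $I^{\lambda+1}=\pi I^\lambda$.

\begin{defi}\label{defhodge}
For $\lambda\in\Q/\Z$, let
$$H^q_\lambda(\cX)=\bigoplus_{a=0}^n\mathbf H^{q-a}\bigl(\cX,L\Lambda^a\Omega\otimes^L\mathrm{gr}^\lambda\bigr),\qquad H^q(\cX)=\bigoplus_\lambda H^q_\lambda(\cX).$$
These are finite-dimensional $k$-vector spaces. The \emph{tame part} $H^*_{\rm tame}(\cX)$ is the sum over the $\lambda$ of order prime to $p$, and the \emph{wild part} $H^*_{\rm wild}(\cX)$ is the sum over the others.
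\end{defi}

The grading is an action of the group scheme $\varprojlim\mu_m$, with $m$ running through all positive integers. We take traces in the sense of Brauer characters. Thus, if $c(\lambda)=\sum_q(-1)^q\dim H^q_\lambda(\cX)$, we write
$$\Tr(\Phi^d\mid H^*(\cX))=\sum_\lambda c(\lambda)e^{2\pi\sqrt{-1}d\lambda},\qquad \det(1-T\Phi\mid H^*(\cX))=\prod_\lambda\bigl(1-e^{2\pi\sqrt{-1}\lambda}T\bigr)^{c(\lambda)},$$
and likewise for the tame and wild parts.

\begin{theo}\label{main}
Let $X$ be a smooth, proper $K$-variety admitting a proper log regular model. Let $\cX$ be any sncd model of $X$, and let $d$ be prime to $p$.
\begin{enumerate}
\item For all sufficiently large $r$,
$$\Tr\bigl(\varphi^d\mid H^*(X_{K^t},\Q_\ell)\bigr)=\s\bigl(X\langle dp^r\rangle\bigr).$$
\item We have
$$\s(X_{K(d)})=\Tr\bigl(\Phi^d\mid H^*(\cX)\bigr),\qquad \Tr\bigl(\varphi^d\mid H^*(X_{K^t},\Q_\ell)\bigr)=\Tr\bigl(\Phi^d\mid H^*_{\rm tame}(\cX)\bigr).$$
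\item Suppose that $K$ has characteristic zero and that $X$ is projective. Then $\s(X_{(m)})=0$ for almost all $m$, and
$$\Tr\bigl(\varphi\mid H^*(X_{K^t},\Q_\ell)\bigr)=\sum_{r\geq0}\s(X_{(p^r)}).$$
Moreover,
$$\sum_{m\geq0}\s(\Sym^mX)\,T^m=\prod_{m\geq1}(1-T^m)^{-\s(X_{(m)})}=\det\bigl(1-T\Phi\mid H^*(\cX)\bigr)^{-1}.$$
This is a rational function of degree $-\chi(X)$.
\end{enumerate}
\end{theo}

In (3), $\s(\Sym^mX)$ refers to Nicaise's additive extension of $\s$ to all varieties in characteristic zero \cite[Theorem 5.4]{N1}. The term $r=0$ is $\s(X)$, so the error in (\ref{naive}) is the volume of the closed points of degree $p,p^2,\dots$. By (2), it is also a trace on $H^*_{\rm wild}(\cX)$. Cohomological tameness makes the virtual \emph{dimension} of this space vanish, whereas (\ref{naive}) asks for the vanishing of a \emph{trace} on it; see Corollary \ref{cor}.

We do not remove the hypothesis that a log regular model exists. It holds for all curves and surfaces \cite{CP,CJS}, and embedded resolution of singularities would give it in general. Resolution in equal characteristic has recently been announced (see \cite[Remark 2]{PS}); we make no use of this.

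Let $E_i^\circ$ be the complement in $E_i$ of the other components. On the $\ell$-adic side, our only input is the A'Campo formula of Nicaise \cite[\S 2.6]{N2} and Smeets \cite[\S 3]{Sm}: for every $d\geq1$,
\begin{equation}\label{acampo}
\Tr\bigl(\varphi^d\mid H^*(X_{K^t},\Q_\ell)\bigr)=\sum_{N_i'\mid d}N_i'\,\chi(E_i^\circ).
\end{equation}
We compare it with three further formulae:
$$\s(X\langle m\rangle)=\sum_{N_i\mid m}N_i'\,\chi(E_i^\circ),\qquad c(\lambda)=\sum_{\lambda N_i\in\Z}\chi(E_i^\circ),\qquad \s(X_{(m)})=\sum_{N_i=m}\chi(E_i^\circ).$$
The main point lies in the first one. After a single wild extension of $K$, we have no control on weak N\'eron models. If the extension is allowed to vary, however, the local equation of $\cX$ can be solved for the Eisenstein polynomial, and an explicit smooth model appears.

Several ideas come from earlier work. Integration over Eisenstein polynomials is the method of Serre's mass formula \cite{Se}, and $X\langle m\rangle$ plays the role of the contact loci of \cite{DL}. The sheaves $\mathrm{gr}^\lambda$ go back to Steenbrink \cite{St}. For wild curves, logarithmic differentials were related to Edixhoven's jumps by Eriksson--Halle--Nicaise \cite{EHN}, and lattices in $H^*(X,\cO_X)$ are studied in \cite{MRS}. Our treatment of $\Omega$ follows Kato--Saito \cite{KS}. The truncation procedure in \S\ref{secsym} extends that of \cite[\S 5]{N1}.

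After some preliminaries in \S\ref{secprel}, the three formulae are proved in \S\ref{seceis}, \S\ref{sechodge} and \S\ref{secsym}. We put them together in \S\ref{secproof}.

\section{Preliminaries on volumes and models}\label{secprel}

\subsection{Euler characteristics}
We write $\chi$ for the $\ell$-adic Euler characteristic with compact supports. It is defined on constructible sets over $k$, is additive and multiplicative, and is invariant under bijections with constructible graph. Quotients of constructible sets by constructible equivalence relations are again constructible sets. The term ``affine space'' is understood up to universal homeomorphism.

Euler characteristics are not multiplicative in wild covers. We use only the following facts.
\begin{itemize}
\item[(E1)] If a finite group $G$ of order prime to $p$ acts freely on $Y$, then $\chi(Y)=|G|\,\chi(Y/G)$ \cite[\S 3]{DLu}.
\item[(E2)] If all geometric fibres of a constructible map $Y\to Y'$ are locally closed and are affine spaces, then $\chi(Y)=\chi(Y')$. Indeed, on suitable strata the direct image with compact supports is a shift of the constant sheaf.
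\item[(E3)] The set of $j$-element subsets of $Y$ has Euler characteristic $\binom{\chi(Y)}{j}$. This follows from the K\"unneth formula for symmetric powers.
\end{itemize}

\subsection{Admissible sets}
Let $V$ be a smooth $K$-variety. We call $A\subseteq V(K)$ \emph{admissible} if it is the set of $K$-points of a quasi-compact open subspace of $V^{\rm rig}$. The Euler characteristic of the motivic Serre invariant of this subspace depends only on $A$, and we denote it by $\s(A)$. For proper $V$, we have $\s(V(K))=\s(V)$. The following facts are standard in motivic integration; see \cite[\S 4]{LS}, \cite{Seb} and \cite{CNS}.
\begin{itemize}
\item[(A1)] Finite unions, intersections and differences of admissible sets are admissible, and $\s$ is additive. An admissible set has a finite admissible partition subordinate to any Zariski open cover. If it is contained in an open subvariety, it is admissible there, by Greenberg's approximation theorem.
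\item[(A2)] Let $\cV$ be a separated $R$-scheme of finite type whose generic fibre contains $V$ as an open subscheme, and let $A\subseteq\cV(R)$ be admissible in $V$. For large $N$, the image $A_N$ of $A$ in $\cV(R/\pi^N)$ is constructible in the Greenberg scheme, $A$ is its inverse image, the fibres of $A_{N+1}\to A_N$ are affine spaces, and $\s(A)=\chi(A_N)$. If $\cV$ is smooth with generic fibre $V$, the points reducing into a constructible set $Z\subseteq\cV_s$ form an admissible set of volume $\chi(Z)$.
\item[(A3)] The image of an admissible set $A$ under a smooth morphism $q$ is admissible. If $q$ is \'etale and $M\gg N\gg0$, the fibre of $A_M\to q(A)_N$ over the class of $y$ is a disjoint union of affine spaces, one for each point of $A$ above $y$.
\end{itemize}
The last statement is the form of Hensel's lemma behind the change of variables formula.

\subsection{Charts}
A log regular model can be turned into an sncd model by a log blow-up; see \cite[\S 10]{Ka} and \cite[\S 4]{Sm}. Fix an sncd model $\cX$. For a non-empty set of indices $J$, let $E_J=\bigcap_{j\in J}E_j$, and let $E_J^\circ$ be its part lying on no other component.

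\begin{lemm}\label{chart}
Each closed point of $E_J^\circ$ has an affine neighbourhood of the form
$$\cV=\{\pi=u\,x^N\}\subseteq P,\qquad x^N=\prod_{j\in J}x_j^{N_j},$$
where $(x_0,\dots,x_n)\colon P\to\A^{n+1}_R$ is \'etale, $P$ is affine, $u$ is a unit on $P$, and $x_j$ defines $E_j\cap\cV$ for $j\in J$. Here $J$ is identified with a subset of $\{0,\dots,n\}$.
\end{lemm}

\begin{proof}
Choose regular parameters $x_0,\dots,x_n$ at the point such that $\pi=ux^N$, with $u$ a unit. They define a morphism to $\A^{n+1}_R$ which is unramified at the point. Locally, it factors through a closed immersion into an \'etale $\A^{n+1}_R$-scheme $P$. Lift $u$ to $P$. Since $\pi,x_0,\dots,x_n$ are regular parameters on $P$, the hypersurface $\pi=ux^N$ is regular of dimension $n+1$ at the point. It contains $\cX$ locally, so the two agree.
\end{proof}

We call such a presentation a \emph{chart of type $J$}.

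\section{Eisenstein polynomials and the rational volume}\label{seceis}

Consider the universal algebra $K[T]/(f)$ over the affine space of monic polynomials $f$ of degree $m$. The Weil restrictions of the affine opens of $X$ along this finite free algebra glue to a smooth $K$-variety $V_m$ \cite[\S 7.6]{BLR}. It parametrizes pairs $(f,x)$, and $X\langle m\rangle\subseteq V_m(K)$.

This subset is admissible. Indeed, write $g(0)=1+\pi c$, so that $\mathcal P_m=\A^m(R)$. Cover any proper model of $X$ by finitely many affine opens. Then $X\langle m\rangle$ is the union of the sets of $R$-points of their Weil restrictions over $\A^m_R$.

\begin{theo}\label{eis}
If $\cX$ is an sncd model of $X$, then for every $m\geq1$,
\begin{equation}\label{eisformula}
\s(X\langle m\rangle)=\sum_{N_i\mid m}N_i'\,\chi(E_i^\circ).
\end{equation}
If $p\nmid m$, this number equals $\s(X_{K(m)})$.
\end{theo}

\begin{proof}
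Partition $\cX_s$ into finitely many locally closed sets $W$, each contained in some $E_J^\circ$ and in a chart $\cV$ of type $J$. For $(f,x)\in X\langle m\rangle$, the ring $R[T]/(f)$ is a discrete valuation ring with uniformizer $T$, and $x$ extends to it. If $x$ specializes into $W$, the integers $a_j=\ord_T(x_j)$, for $j\in J$, satisfy
$$a_j\geq1,\qquad \sum_{j\in J}a_jN_j=m.$$
Let $A(W,a)$ be the set of pairs with given $W$ and $a$. These sets form a finite partition of $X\langle m\rangle$. We construct a smooth model for each of them.

Define an $R$-scheme $\cU'$ as follows. Its points in an $R$-algebra $S$ are the triples $(g,\gamma,\xi)$ where
\begin{itemize}
\item $g\in S[T]$ has degree less than $m$ and $g(0)\in S^\times$;
\item $\gamma\in P(S_g)$ and $\xi\in(S_g^\times)^J$, where $S_g=S[T]/(T^m-\pi g)$;
\item $x_j(\gamma)=T^{a_j}\xi_j$ for all $j\in J$.
\end{itemize}
Over the space of the polynomials $g$, this is the Weil restriction of a scheme \'etale over $\Gm^J\times\A^{n+1-|J|}$. Hence $\cU'$ is smooth over $R$. Let $\cU\subseteq\cU'$ be defined by
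\begin{equation}\label{key}
g\cdot u(\gamma)\cdot\xi^N=1\quad\text{in }S_g.
\end{equation}
This is a system of $m$ scalar equations.

Since $u(\gamma)x(\gamma)^N=T^mu(\gamma)\xi^N=\pi g\,u(\gamma)\xi^N$, equation (\ref{key}) implies that $\gamma$ factors through $\cV$. If $S$ is a $K$-algebra, the converse holds too. In that case $T$ is a unit of $S_g$, so that $\gamma$ determines $\xi$. Thus $\cU_K$ is an open subscheme of $V_m$.

On the special fibre, the ring $S_g=S[T]/(T^m)$ does not depend on $g$. Therefore $\cU'_s$ is the product of the space of the $g$ with the space $\mathcal J$ of pairs $(\gamma,\xi)$, and (\ref{key}) cuts out the graph of
$$(\gamma,\xi)\longmapsto g=\bigl(u(\gamma)\xi^N\bigr)^{-1}.$$
This graph is smooth of codimension $m$. By the Jacobian criterion, $\cU$ is smooth over $R$, with special fibre $\mathcal J$. As $P$ is \'etale over $\A^{n+1}_R$, a jet $\gamma$ is determined by $\gamma(0)$ and by its coordinates. Hence
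$$\mathcal J\cong(E_J\cap\cV)\times\Gm^J\times\A^{(m-1)(n+1)},$$
where the first two factors record $\gamma(0)$ and $\xi(0)$.

The set $A(W,a)$ consists of the points of $\cU(R)$ whose reduction satisfies $\gamma(0)\in W$ and $g(0)=1$. By (A2), its volume is the Euler characteristic of
$$Z_W=\{(w,c)\in W\times\Gm^J\mid u(w)\,c^N=1\}.$$
If $|J|\geq2$, a monomial change of coordinates splits a factor $\Gm$ off $Z_W$, so $\chi(Z_W)=0$. If $J=\{i\}$, there is one value of $a$ when $N_i\mid m$, and none otherwise. In this case $Z_W\to W$ is a universal homeomorphism followed by a $\mu_{N_i'}$-torsor, and (E1) gives $\chi(Z_W)=N_i'\chi(W)$. Summing proves (\ref{eisformula}).

Finally, suppose that $p\nmid m$. Over $R[T]/(T^m-\pi)$, consider the subscheme of $P\times\Gm^J$ given by $x_j=T^{a_j}\xi_j$ and $u\,\xi^N=1$. Some $N_j$ is prime to $p$, so this scheme is smooth. Its generic fibre is $\cV_{K(m)}$, and the part of its special fibre above $W$ is $Z_W$. The same partition of $X(K(m))$ therefore yields the same sum.
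\end{proof}

\begin{coro}\label{indep}
For every $m\geq1$, the integer $\sum_{N_i=m}\chi(E_i^\circ)$ is independent of the sncd model.
\end{coro}

\begin{proof}
Apply M\"obius inversion to (\ref{eisformula}).
\end{proof}

Note that this includes multiplicities divisible by $p$, and that no factorization theorem for birational maps is used.

\section{Logarithmic Hodge cohomology}\label{sechodge}

The sheaf $\Omega$ need not be locally free, as $\cX^\dagger$ need not be log smooth. On a chart, let $B=\sum_{j\in J}\{x_j=0\}\subseteq P$, and put
$$F=\Omega^1_{P/R}(\log B)|_\cV,\qquad \theta=\dlog(ux^N)\in F.$$
The differential of the equation of $\cV$ is $\pm\pi\theta$. Hence the logarithmic differentials of $\cX^\dagger$ over $R$ with its trivial log structure are given by $\Omega^1_{\cX^\dagger/R}=F/(\pi\theta)$, and $\Omega=F/(\theta)$. Since $\Omega$ has generic rank $n$, we get a resolution
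\begin{equation}\label{res}
0\longrightarrow\cO_\cV\xrightarrow{\ \theta\ }F\longrightarrow\Omega|_\cV\longrightarrow0.
\end{equation}
In particular, $L\Lambda^a\Omega$ is perfect. On the chart, it is represented by
\begin{equation}\label{koszul}
\cO_\cV\xrightarrow{\theta\wedge}F\xrightarrow{\theta\wedge}\cdots\xrightarrow{\theta\wedge}\Lambda^aF,
\end{equation}
placed in degrees $-a,\dots,0$. Its class in $K_0(\cX)$ is the $a$-th exterior power of $[\Omega]$. For these properties of derived exterior powers, see \cite[\S 1]{KS}.

\begin{lemm}\label{class}
Let $E=E_i$ and $\Delta=E\setminus E^\circ$. The restriction of $[\Omega]$ to $K_0(E)$ is $[\Omega^1_{E/k}(\log\Delta)]$.
\end{lemm}

\begin{proof}
The local descriptions above show that the residue maps and the section $\dlog\pi$ give exact sequences
$$0\to\Omega^1_{\cX/R}\to\Omega^1_{\cX^\dagger/R}\to\bigoplus_j\cO_{E_j}\to0,\qquad 0\to\cO_{\cX_s}\to\Omega^1_{\cX^\dagger/R}\to\Omega\to0.$$
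As $\cX_s$ is principal, $[\Omega]=[\Omega^1_{\cX/R}]+\sum_j[\cO_{E_j}]$ in $K_0(\cX)$.

The sheaf $\Omega^1_{\cX/R}$ is the cotangent complex of $\cX/R$. The transitivity triangles for $E\to\cX\to\Spec R$ and $E\to\Spec k\to\Spec R$ show that its class restricts to
$$[\Omega^1_{E/k}]+[\cO_E(-E)]-1.$$
The class $[\cO_E]$ restricts to $1-[\cO_E(-E)]$, and $[\cO_{E_j}]$ restricts to $[\cO_{E\cap E_j}]$ for $j\neq i$. Adding up and using the residue sequence on $E$ gives the result.
\end{proof}

\begin{theo}\label{hodge}
For every $\lambda\in\Q/\Z$,
$$c(\lambda)=\sum_{\lambda N_i\in\Z}\chi(E_i^\circ).$$
In particular, $c(\lambda)$ depends only on $X$ and on the order of $\lambda$. Moreover, $\sum_\lambda c(\lambda)=\chi(X)$.
\end{theo}

\begin{proof}
One passes from $I^\lambda$ to $I^{\lambda+\varepsilon}$ by subtracting, one at a time, the components $E_i$ with $\lambda N_i\in\Z$. So $\mathrm{gr}^\lambda$ has a filtration whose quotients are line bundles $L_i$ on these components, one for each.

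For a class $y$ of rank $n$, the $\gamma$-operations satisfy
$$\gamma^n(y-n)=\Lambda^n(y-1)=\sum_{a=0}^n(-1)^{n-a}\Lambda^a(y).$$
On a smooth variety of dimension $n$, the Chern character of this class is $c_n(y)$. By Hirzebruch--Riemann--Roch and Lemma \ref{class}, the contribution of $L_i$ to $c(\lambda)$ is therefore
$$(-1)^n\deg c_n\bigl(\Omega^1_{E_i/k}(\log\Delta)\bigr).$$
This equals $\chi(E_i^\circ)$ by the logarithmic Gauss--Bonnet formula (see \cite[\S 5]{Sm}). Independence of the model follows from Corollary \ref{indep}.

For $0\leq\lambda<1$, the $\mathrm{gr}^\lambda$ are the quotients of a filtration of $\cO_{\cX_s}$. The two fibres of the perfect complex $R\Gamma(\cX,L\Lambda^a\Omega)$ have the same Euler characteristic. Hence
$$\sum_\lambda c(\lambda)=\sum_a(-1)^a\chi(X,\Omega^a_X)=\chi(X).\qedhere$$
\end{proof}

The groups themselves are invariant under the usual modifications of sncd models. We will not need this for the main theorem.

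\begin{prop}\label{blowup}
Let $h\colon\cX'\to\cX$ be the blow-up of a smooth closed subvariety of $\cX_s$ which has normal crossings with $\cX_s$. Then $H^q_\lambda(\cX)\to H^q_\lambda(\cX')$ is an isomorphism. In particular, for curves these groups do not depend on the model.
\end{prop}

\begin{proof}
It suffices to show, locally on $\cX$, that
$$L\Lambda^a\Omega\otimes I^\lambda\longrightarrow Rh_*(L\Lambda^a\Omega'\otimes I'^\lambda)$$
is an isomorphism for all $\lambda\in\Q$. Choose a chart in which the centre is given by $x_j=0$ for $j\in C$. Then $C\cap J\neq\emptyset$. Let $h\colon P'\to P$ be the blow-up of the same equations, with exceptional divisor $G$. The subscheme of $P'$ cut out by $\pi=ux^N$ is flat over $R$, so it is $\cX'$.

Put $H_j=\{x_j=0\}$ and $D=\sum_{j\in J}N_jH_j$. By (\ref{koszul}), it is enough to prove the analogous statement for $\Omega^q_{P/R}(\log B)(-\lceil\lambda D\rceil)$ and $P'\to P$. In the basis $\bigwedge_{j\in S}\dlog x_j$, with $|S|=q$, this sheaf is the direct sum of the line bundles
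$$L_S=\cO_P\Bigl(-\lceil\lambda D\rceil-\sum_{j\in S\setminus J}H_j\Bigr).$$
The corresponding sheaf on $P'$ is the direct sum of the $h^*L_S(b_SG)$, where
$$b_S=\sum_{j\in C\cap J}\lceil\lambda N_j\rceil-\Bigl\lceil\lambda\sum_{j\in C\cap J}N_j\Bigr\rceil+|(S\cap C)\setminus J|.$$
We have $0\leq b_S\leq|C|-1$, and so $Rh_*\cO_{P'}(b_SG)=\cO_P$.
\end{proof}

\section{Closed points and symmetric powers}\label{secsym}

In this section $K$ has characteristic zero, all varieties are quasi-projective, and no regular model is assumed to exist. Let $\Conf_mX\subseteq\Sym^mX$ be the smooth variety of reduced zero-cycles of degree $m$. The set $X_{(m)}\subseteq(\Conf_mX)(K)$ is in general neither bounded nor Zariski constructible. We first extend $\s$ to such sets.

For a closed subscheme $Z\subseteq\PP^M_R$ and $y\in\PP^M(\overline K)$, let $\ord_Z(y)$ be the valuation of the ideal of $Z$ at $y$.

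\begin{defi}
Let $U$ be a smooth $K$-variety. A \emph{datum} on $U$ is a finite \'etale cover $\widetilde U\to U$, with finitely many functions on $\widetilde U(\overline K)$ of the following two kinds:
\begin{itemize}
\item[(i)] $y\mapsto\iota(y)\bmod\pi^N$, for a morphism $\iota\colon\widetilde U\to\PP^M_K$;
\item[(ii)] $y\mapsto\ord_Z(\iota(y))$, where moreover $Z_K$ does not meet $\iota(\widetilde U)$.
\end{itemize}
Two points of $U(K)$ are \emph{equivalent} if there is a Galois equivariant bijection between their geometric fibres preserving these functions.

A set $A\subseteq U(K)$ is \emph{measurable} if it is a union of equivalence classes for some datum, and meets every admissible set in an admissible set. A \emph{gauge} on $A$ is a map $\delta\colon A\to\Q^r$ which is constant on the equivalence classes of some datum, has admissible fibres, and takes finitely many values on each admissible subset.
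\end{defi}

Gauges exist: embed $U$ in a projective space and take the order along its boundary. A pair of gauges is again a gauge.

\begin{lemm}\label{finite}
If $\delta$ is a gauge on a measurable set, then $\s(\delta^{-1}(a))=0$ for all but finitely many $a$.
\end{lemm}

\begin{proof}
We show that almost all fibres carry a free action of $k^\times$. Fix a datum which works for both $A$ and $\delta$. Choose a compactification $Y$ of $\widetilde U$ to which the maps $\iota$ extend and on which each $Z_K$ pulls back to a Cartier divisor. By flattening and Hironaka's theorem, we may assume that $Y$ is finite over a smooth compactification $\overline U$ of $U$ whose boundary has strict normal crossings.

Partition $\overline U(K)$ into finitely many admissible pieces, each lying in an open set with \'etale coordinates $x$ in which the boundary is a union of coordinate hyperplanes. For $N_0$ large, each point of a piece lies in a rigid ball which $x$ maps isomorphically onto a polydisc of radius $|\pi|^{N_0}$, and whose $K$-points lie in that piece.

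Take $N\gg N_0$. The points whose boundary coordinates all have valuation less than $N$ form an admissible subset of $U(K)$. We discard the finitely many values that $\delta$ takes there. For any other $z\in U(K)$, let $x_i$ be the first boundary coordinate of valuation at least $N$. For $c\in k^\times$, let $c\cdot z$ be the point of the same ball obtained by multiplying $x_i$ by the Teichm\"uller lift of $c$ and keeping the other coordinates. We claim that $c\cdot z$ is equivalent to $z$.

Let $e$ be the factorial of the degree of $\widetilde U\to U$. Replacing $x_i(z)$ by $w^ex_i(z)$ defines a map from the disc $|w|\leq|\pi|^{(N_0-N)/e}$ to $\overline U$, which meets the boundary only at $w=0$. The normalized pullback of $Y$ is finite \'etale over this disc, by Abhyankar's lemma. In characteristic zero, a finite \'etale cover of a disc splits geometrically once the radius is shrunk by a factor depending only on $p$ and the degree \cite[Theorem 2.1]{Lu}. So for $N$ large, the cover is constant over $|w|\leq1$. This identifies the fibres over $z$ and $c\cdot z$, compatibly with the Galois action.

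Each geometric sheet over $|w|\leq1$ is connected and lies over a ball of radius $|\pi|^N$. As $Y\to\overline U$ is finite, the diameters of the sheets tend to zero uniformly as $N$ grows. For large $N$, the functions of kind (i) are therefore constant on each sheet. A function of kind (ii) is, on each sheet, a constant plus the valuation of a local equation of the Cartier divisor. This equation has no zero outside $w=0$, so its valuation is constant on $|w|=1$. The claim follows.

Each remaining fibre of $\delta$ is thus stable under $k^\times$. Split it according to the piece, the index $i$ and the valuation of $x_i$. In each part, identify two points if they lie in the same ball and their coordinates agree modulo a fixed high power of $\pi$. By (A3) for the \'etale map $x$, and by (E2), the volume of the part is the Euler characteristic of the quotient. The action of $k^\times$ descends to a constructible action on this quotient, and the leading coefficient of $x_i$ is an equivariant map to $k^\times$. So the quotient is in constructible bijection with a product having a factor $\Gm$, and its Euler characteristic is zero.
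\end{proof}

We can now put
$$\s(A)=\sum_a\s(\delta^{-1}(a)).$$
Comparing two gauges with their pair shows that this does not depend on $\delta$. It agrees with the previous definition when $A$ is admissible, and it is additive on finite measurable partitions.

\begin{lemm}\label{additive}
If $A\subseteq U(K)$ is measurable and $Z\subseteq U$ is smooth and closed, then $\s(A)=\s(A\setminus Z)+\s(A\cap Z)$.
\end{lemm}

\begin{proof}
Define $\ord_Z$ using a projective embedding of $U$. If $\delta$ is a gauge on $A$, then it restricts to a gauge on $A\cap Z$, and $(\delta,\ord_Z)$ is a gauge on $A\setminus Z$. It therefore suffices to prove that, for admissible $B$ and large $j$,
$$\s\bigl(B\cap\{\ord_Z\geq j\}\bigr)=\s(B\cap Z).$$
We may assume that $Z$ is a coordinate subspace for \'etale coordinates defined along $B$. For large $j$, Hensel's lemma provides a coordinate projection from the first set onto the second. Its fibres are lattices in the normal coordinates. Conclude by (A2) and (E2).
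\end{proof}

Stratifying by smooth subvarieties, we obtain an additive invariant of all $K$-varieties which equals the rational volume on smooth projective ones. By Hironaka's theorem there is only one such invariant, so it is the one of \cite[Theorem 5.4]{N1}. In particular, it is multiplicative.

\begin{prop}\label{fubini}
Let $X$ be smooth and projective. The sets $X_{(e)}$ are measurable, and
$$\s(X\langle m\rangle)=\sum_{e\mid m}e'\,\s(X_{(e)}).$$
\end{prop}

\begin{proof}
For $e\mid m$, let $W_{m,e}$ be the variety of pairs $(z,h)$, where $z\in\Conf_eX$ and $h\in\cO(z)[T]$ is monic of degree $m/e$ with separable norm $f$. It is open in a vector bundle over $\Conf_eX$. It is also finite \'etale over the product of $\Conf_eX$ with the space of separable polynomials $f$.

Since $K[T]/(f)=\cO(z)[T]/(h)$, we get a morphism $W_{m,e}\to V_m$. It is injective on geometric points, hence piecewise an isomorphism onto its image. Let $A_{m,e}$ be the inverse image of $X\langle m\rangle$. Sorting the pairs $(f,x)$ by the degree of the image of $x$, we get from Lemma \ref{additive}
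$$\s(X\langle m\rangle)=\sum_{e\mid m}\s(A_{m,e}).$$

If $(z,h)\in A_{m,e}$, then $z$ is a closed point, say with residue field $L$. Given $z\in X_{(e)}$, the norm of $h$ lies in $\mathcal P_m$ exactly when $h$ is Eisenstein over $L$ and
$$N_{L/K}(h(0))\equiv-\pi\bmod\pi^2.$$
This congruence prescribes the $e$-th power of the leading coefficient of the uniformizer $h(0)$. Hence the fibre of $A_{m,e}\to X_{(e)}$ consists of $e'$ cosets of a lattice. The group $\mu_{e'}$ permutes them simply transitively by multiplying $h(0)$.

Let $B\subseteq(\Conf_eX)(K)$ be admissible. The part of $A_{m,e}$ above $B$ is admissible, being the inverse image of $B\times\mathcal P_m$ under a finite map. Its image $B\cap X_{(e)}$ is admissible by (A3). Membership of $X_{(e)}$ means that the Galois action on the fibre of the universal cycle is transitive. So $X_{(e)}$ is measurable, and its gauges pull back to gauges on $A_{m,e}$.

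Finally, trivialize the vector bundle piecewise and truncate as in (A2). By (E1) and (E2), the part of $A_{m,e}$ above $B$ has volume $e'\,\s(B\cap X_{(e)})$. Summing over the fibres of a gauge gives $\s(A_{m,e})=e'\,\s(X_{(e)})$.
\end{proof}

\begin{prop}\label{euler}
For every smooth, projective $X$,
$$\sum_{m\geq0}\s(\Sym^mX)\,T^m=\prod_{e\geq1}(1-T^e)^{-\s(X_{(e)})}.$$
\end{prop}

\begin{proof}
Fix integers $j_e\geq0$ with $\sum e\,j_e=m$. Let $A\subseteq(\Conf_mX)(K)$ be the set of cycles having exactly $j_e$ closed points of degree $e$, for each $e$. We claim that
\begin{equation}\label{binom}
\s(A)=\prod_e\binom{\s(X_{(e)})}{j_e}.
\end{equation}

Let $\widetilde U\subseteq\prod_e(\Conf_eX)^{j_e}$ be the open set of disjoint tuples. The sum map $q\colon\widetilde U\to\Conf_mX$ is finite \'etale. The set $A$ is the image of the tuples of closed points, so it is measurable.

Embed each $\Sym^eX$ in a projective space, and let $\delta_e$ be the order along the complement of $\Conf_eX$. For a cycle in $A$, let $\delta$ be the largest value of the $\delta_e$ at its closed points. Let $\delta'$ be the largest $N\geq0$ such that two of its closed points have the same degree and are congruent modulo $\pi^N$, or $0$ if there is no such pair. Both functions can be read off from a datum on the cover which orders the $m$ geometric points.

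Put $B_e=X_{(e)}\cap\{\delta_e\leq b\}$. For $N\geq1$, let $\widetilde A\subseteq\prod_eB_e^{j_e}$ be the set of tuples whose entries of equal degree are pairwise distinct modulo $\pi^N$. It is admissible in $\widetilde U$ by (A1), and
$$q(\widetilde A)=\{\delta\leq b,\ \delta'<N\}.$$
It follows that $(\delta,\delta')$ is a gauge on $A$. For $N\gg b\gg0$, we thus have $\s(A)=\s(q(\widetilde A))$ and $\s(X_{(e)})=\chi((B_e)_N)$.

The group $G=\prod_e\mathfrak S_{j_e}$ acts simply transitively on the fibres of $\widetilde A\to q(\widetilde A)$, and freely on $\widetilde A_N$. Its order may be divisible by $p$, so we cannot divide by it. Instead, take $M'\gg M\gg N$. By (A3) and (A2), both maps
$$q(\widetilde A)_M\longleftarrow\widetilde A_{M'}/G\longrightarrow\widetilde A_N/G$$
are composites of maps whose fibres are affine spaces. So $\s(q(\widetilde A))=\chi(\widetilde A_N/G)$ by (E2). This last set is the product over $e$ of the sets of $j_e$-element subsets of $(B_e)_N$. Now (E3) gives (\ref{binom}).

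Summing over the $j_e$, we find
$$C(T):=\sum_m\s(\Conf_mX)\,T^m=\prod_e(1+T^e)^{\s(X_{(e)})}.$$
An effective cycle is uniquely the sum of a reduced cycle and twice an effective cycle. The series $Z(T)$ on the left of the statement therefore satisfies $Z(T)=C(T)Z(T^2)$. Hence $Z(T)=\prod_{i\geq0}C(T^{2^i})$, which is the required product.
\end{proof}

\section{Proof of the main theorem}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p^r$ be divisible by the $p$-part of every $N_i$. Then $N_i\mid dp^r$ if and only if $N_i'\mid d$. So (1) follows from (\ref{acampo}) and Theorem \ref{eis}.

By Theorem \ref{hodge}, the virtual character of $H^*(\cX)$ is the sum over $i$ of $\chi(E_i^\circ)$ times the regular character of $\mu_{N_i}$. For the tame part, replace $N_i$ by $N_i'$. Therefore
$$\Tr(\Phi^d\mid H^*(\cX))=\sum_{N_i\mid d}N_i\,\chi(E_i^\circ),\qquad \Tr(\Phi^d\mid H^*_{\rm tame}(\cX))=\sum_{N_i'\mid d}N_i'\,\chi(E_i^\circ),$$
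and
\begin{equation}\label{det}
\det(1-T\Phi\mid H^*(\cX))=\prod_i(1-T^{N_i})^{\chi(E_i^\circ)}.
\end{equation}
Since $d$ is prime to $p$, the first trace equals $\s(X_{K(d)})$ by Theorem \ref{eis}. The second is the right-hand side of (\ref{acampo}). This proves (2).

Under the hypotheses of (3), Theorem \ref{eis} and Proposition \ref{fubini} give, by induction on $m$,
$$\s(X_{(m)})=\sum_{N_i=m}\chi(E_i^\circ).$$
This vanishes for large $m$, and (\ref{acampo}) with $d=1$ becomes the stated formula for the trace of $\varphi$. The identity for the zeta function follows from Proposition \ref{euler} and (\ref{det}). Its degree is $-\sum_\lambda c(\lambda)=-\chi(X)$.
\end{proof}

For a curve, the characteristic polynomial of \cite{HN} is $(t-1)^2\prod_i(t^{N_i}-1)^{-\chi(E_i^\circ)}$. By (\ref{det}), it equals $(t-1)^2\det(t-\Phi\mid H^*(\cX))^{-1}$, and by Proposition \ref{blowup} these groups depend only on the curve. This is the cohomological interpretation referred to in the introduction. We finally return to Nicaise's question.

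\begin{coro}\label{cor}
Let $\cX$ be an sncd model of $X$. Then
$$\s(X)-\Tr\bigl(\varphi\mid H^*(X_{K^t},\Q_\ell)\bigr)=\Tr\bigl(\Phi\mid H^*_{\rm wild}(\cX)\bigr).$$
If $X$ is cohomologically tame, then $H^*_{\rm wild}(\cX)$ has virtual dimension zero. In particular, (\ref{naive}) holds in each of the following cases:
\begin{itemize}
\item[(a)] $X$ is cohomologically tame, and $H^*_{\rm wild}(\cX)$ is concentrated in degrees of a single parity;
\item[(b)] the total dimension of $H^*_{\rm wild}(\cX)$ is less than $p-1$.
\end{itemize}
\end{coro}

\begin{proof}
The formula is Theorem \ref{main}(2). Apply (\ref{acampo}) with $d$ divisible by all the $N_i'$ and such that $\varphi^d$ is unipotent. It shows that $H^*_{\rm tame}(\cX)$ and $H^*(X_{K^t},\Q_\ell)$ have the same virtual dimension. If $X$ is cohomologically tame, this is $\chi(X)$, which is also the virtual dimension of $H^*(\cX)$. This gives the second assertion, and hence (a).

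If $p$ divides the order of $\lambda$, at least $p-1$ elements of $\Q/\Z$ have that order, and $c$ takes the same value on all of them. In case (b), that value must be zero.
\end{proof}

When $\cX^\dagger$ is log smooth, Smeets proves that $\chi(E_i^\circ)=0$ whenever $p\mid N_i$ \cite[\S 5]{Sm}. All wild terms then vanish, and Theorem \ref{main} reduces to his trace formula.

\begin{exem}\label{ex}
Let $p=2$, and let $X$ be an elliptic curve of reduction type II. Its minimal sncd model has components of multiplicities $1,2,3,6$, with $\chi(E_i^\circ)=1,1,1,-1$. Thus $\s(X)=1$, while the trace of $\varphi$ is $2$.

The missing contribution comes from the quadratic points: $\s(X\langle2^r\rangle)=2$ for $r\geq1$. On the Hodge side, $c(0)=2$, $c(\pm\frac16)=-1$, and $c$ vanishes elsewhere, so the trace of $\Phi$ is $1$. In characteristic zero, the zeta function is
$$\frac{1-T+T^2}{(1-T)^2}=1+\sum_{m\geq1}m\,T^m.$$
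This agrees with the fact that $\Sym^mX$ is a Zariski locally trivial $\PP^{m-1}$-bundle over $X$.
\end{exem}

\end{document}
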